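\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ds}{\dot{\sigma}}
\newcommand{\dt}{\dot{\tau}}
\newcommand{\St}{\mathsf{Star}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}

\begin{document}

\title{Equivariant Analytic Normal Smoothings\\ for Polyhedral Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A chart on a polyhedral manifold is {\it normal} if it is a product along an open cell and a cone in the perpendicular directions. Ontaneda proved that a smoothly cubulated manifold has a smooth atlas of normal charts, defining a structure diffeomorphic to the given one. We prove that the atlas can be chosen real analytic, equivariant under all smooth symmetries of the complex, and volume preserving up to constants. The new structure is obtained from the given one by an arbitrarily small equivariant isotopy, in every dimension including four. The cells may be arbitrary Euclidean, spherical or hyperbolic convex polytopes. The proof uses no smoothing theory. We also show that a closed polyhedral manifold has a normal smooth atlas exactly when it is a smoothable $PL$ manifold.
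\end{abstract}

\section*{Section 0. Introduction.}

Ontaneda \cite{O1} showed that a smooth manifold with a smooth cubulation, or a smooth all-right spherical triangulation, has a normal smooth structure diffeomorphic to the given one. These structures supply the coordinates in which he smooths the metric of a strict hyperbolization \cite{O2}, \cite{O3}. His proof relies on Kirby--Siebenmann theory and the $h$-cobordism theorem. It takes no account of symmetries, it treats only these two shapes of cell, and in dimension four it leaves open whether the two structures are isotopic (\cite{O1}, Remarks 1 and 3). Can a normal atlas be built directly, free of these restrictions? We show that it can, and that it can be made real analytic.

We now give the definitions and state the results.

Fix $\kappa\in\{-1,0,1\}$ and put $Q(x)=x_0^2+\kappa(x_1^2+\dots+x_m^2)$. The model space $\X^m$ of curvature $\kappa$ is $\{Q=1\}\subset\R^{m+1}$, with $x_0>0$ if $\kappa\le0$. A {\it complex} $K$ is a locally finite complex of compact convex polytopes of curvature $\kappa$, glued by isometries of faces \cite{BH}. Two cells meet in a common face or not at all, and each spherical cell lies in an open hemisphere. We write $d$ for the path metric, $K_j$ for the $j$-skeleton, $\ds$ for the interior of a cell $\sigma$, and $\sigma<\tau$ if $\sigma$ is a proper nonempty face of $\tau$. The open star $\St(\sigma)$ is the union of the $\dt$ with $\tau\ge\sigma$. The {\it link} $L_\sigma$ is the spherical complex of unit vectors perpendicular to $\sigma$ that point into these cells.

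Let $V_\sigma$ be the linear span of $\sigma$ in the model. For $\tau\ge\sigma$ we have $V_\tau=V_\sigma\oplus W_{\sigma\tau}$, where $W_{\sigma\tau}$ is the Euclidean space of directions perpendicular to $\sigma$. So a point $y\in\St(\sigma)$ has {\it polar coordinates}
$$y=p+r\,u,\qquad p=p_\sigma(y)\in V_\sigma,\quad r=r_\sigma(y)\ge0,\quad u\in L_\sigma .$$
Near $\ds$, the nearest point of $\sigma$ to $y$ is the {\it foot} $\pi_\sigma(y)=p/\sqrt{1-\kappa r^2}$, and $r$ is the distance to $\sigma$ (its sine if $\kappa=1$, its hyperbolic sine if $\kappa=-1$).

Suppose $K$ is an $n$-manifold without boundary and $\dim\sigma=i$. Following \cite{O1}, a {\it link smoothing} is a homeomorphism $h_\sigma:\bS^{n-i-1}\to L_\sigma$. It defines the {\it normal chart}
$$\Phi_\sigma:\St(\sigma)\longrightarrow\X^n\subset V_\sigma\oplus\R^{n-i},\qquad \Phi_\sigma(p+ru)=p+r\,h_\sigma^{-1}(u).$$
A link smoothing for every cell gives a {\it normal atlas}. If its transition maps are smooth, it defines a {\it normal smooth structure}. For cubes and all-right simplices, the charts $h^\bullet_\sigma$ of \cite{O1} are restrictions of the $\Phi_\sigma^{-1}$, written in Fermi coordinates about $\X^i\subset\X^n$.

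A {\it smooth cellulation} of a smooth manifold $M$ is a homeomorphism $f:K\to M$ that is a smooth embedding on each closed cell. A {\it group of symmetries} of $f$ is a group $G$ acting on $K$ by cellular isometries and on $M$ by diffeomorphisms, with $f$ equivariant. Neither $K$ nor $G$ need be finite. An {\it isotopy} of $K$ is a continuous family of homeomorphisms $g_t$, $0\le t\le1$, with $g_0$ the identity.

\head{Main Theorem.} {\it Let $f:K\to M^n$ be a smooth cellulation, $G$ a group of symmetries of $f$, and $\epsilon:K\to(0,\infty)$ a continuous $G$-invariant function. Then there are link smoothings $\{h_\sigma\}$ with the following properties.
\begin{enumerate}
\item[(1)] The normal atlas $\{\Phi_\sigma\}$ is real analytic.
\item[(2)] The map $h_{\gamma\sigma}^{-1}\circ\gamma\circ h_\sigma$ is orthogonal for all $\gamma\in G$ and $\sigma\in K$. Thus, in normal charts, $G$ acts by isometries of $\X^n$.
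\item[(3)] Each $\Phi_\sigma$ multiplies volume by a constant.
\item[(4)] Let $\cS'$ be the normal smooth structure. There is a $G$-equivariant isotopy $g_t$ of $K$, with $d(g_t(y),y)<\epsilon(y)$, such that $f\circ g_1:(K,\cS')\to M$ is a diffeomorphism.
\end{enumerate}}

\head{Addendum to Main Theorem.} {\it Let $J\subset K$ be an invariant subcomplex such that $f(J)$ is a smooth submanifold. There is a smooth normal atlas satisfying (2) and (4) such that $g_t(J)=J$ and, for $\sigma\in J$, the map $h_\sigma^{-1}$ sends the link of $\sigma$ in $J$ to a great subsphere.}

\medskip
If there is no group, the hypothesis on $f$ can be weakened to a necessary and sufficient one. A smooth structure on $K$ is {\it Whitehead compatible} if some subdivision of $K$ is a smooth triangulation for it. Two structures are {\it isotopic} if an isotopy carries one to the other.

\head{Theorem A.} {\it Let $K$ be a finite complex that is a closed manifold, and let $\cS$ be a smooth structure on $K$. The following are equivalent.
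\begin{enumerate}
\item[(a)] $\cS$ is isotopic to a normal smooth structure.
\item[(b)] $\cS$ is isotopic to the structure of a normal atlas satisfying (1) and (3).
\item[(c)] $\cS$ is isotopic to a Whitehead compatible structure.
\end{enumerate}
In particular $K$ has a normal smooth atlas if and only if it is a smoothable $PL$ manifold.}

\head{Remarks.}

\noindent{\bf 1.} Item (4) settles the case $n=4$ left open in Remark 1 of \cite{O1}.

\noindent{\bf 2.} Remark 3 of \cite{O1} explains that the argument there breaks down for Euclidean simplices. A general cell has no product neighborhood of constant width, which is why our charts are defined on stars.

\noindent{\bf 3.} A smooth action of a finite group has an equivariant smooth triangulation \cite{Il}, and hence, by the canonical subdivision of simplices into cubes, an equivariant smooth cubulation. So every such action is smoothly conjugate to a cubical action with a normal atlas satisfying (1), (2) and (3).

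\noindent{\bf 4.} The proof has two steps. Going up the skeleta, we make $\pi_\sigma$ and $r_\sigma^2$ smooth near each $\ds$. The Morse--Bott lemma then shows that the links are standard spheres with linear actions. Going down the skeleta, we make these identifications constant along each cell. The first step adapts the idea of control data, due to Thom and Mather \cite{Ma}, to data prescribed by the metric.

\noindent{\bf 5.} The closest earlier result is that of \cite{O1}. Normal smoothings of hyperbolized flat cube complexes are identified in \cite{BRR}. Conical charts and commuting control data for stratified spaces are constructed in \cite{NV} and \cite{Z}, without reference to a polyhedral metric. The paper \cite{Z} assumes smooth local triviality, which fails in the example below. Lange \cite{La} smooths $PL$ actions of finite groups in dimensions at most four, but does not construct normal atlases.

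\noindent{\bf 6.} Theorem A does use smoothing theory. In high codimension our proof of (c)$\Rightarrow$(a) is Ontaneda's argument, and (a)$\Rightarrow$(c) is related to his A.2.1 and A.2.5. We deduce the latter implication from analyticity and the subanalytic Hauptvermutung.

\medskip
The isotopy in (4) cannot always preserve the cells.

\head{Example.} Let $K$ be the standard cubulation of $\R^3$ and let
$$f(x,y,z)=\big(x+(z-\tfrac12)\min(y,0),\,y,\,z\big).$$
This is a smooth cellulation of $\R^3$. Consider the edge $\sigma=\{(0,0)\}\times[0,1]$ and the two squares in $\{x=0\}$ that contain it. The tangent planes of their images agree at $(0,0,z)$ only for $z=\frac12$. In a normal chart each square is the product of $\ds$ with a radial segment, so the tangent planes agree at all points of $\ds$ or at none. Hence, for $\cS'$ normal, no diffeomorphism $(K,\cS')\to\R^3$ maps every cell $\tau$ to $f(\tau)$.

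\medskip
Section 1 contains the proof of the Main Theorem and its Addendum. Section 2 treats point singularities. Theorem A is proved in the Appendix.

\section*{Section 1. Proof of Main Theorem.}

We begin with the effect of normal charts on links. For an $i$-cell $\sigma$, let $P_\sigma$ be the half space $\{r>0\}$ of $\X^{i+1}\subset V_\sigma\oplus\R$. Polar coordinates $y\mapsto((p,r),u)$ embed $\St(\sigma)-\ds$ as an open subset of $P_\sigma\times L_\sigma$. Indeed, in a cell $\tau>\sigma$ the facets containing $\sigma$ restrict only $u$, and the other facets impose strict inequalities. The image meets $P_\sigma\times\{u\}$ for every $u$.

\head{Lemma 1.1.} {\it Suppose link smoothings are given for all $\tau>\sigma$, and their charts are smoothly (analytically) compatible.
\begin{enumerate}
\item[(i)] They define a smooth (analytic) normal atlas on $L_\sigma$, for which polar coordinates are a smooth (analytic) open embedding. The chart $\Phi_\sigma$ is compatible with the given ones if and only if $h_\sigma$ is a smooth (analytic) diffeomorphism.
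\item[(ii)] If the given charts multiply volume by constants, the volume of $L_\sigma$ is a smooth (analytic) positive density. If $h_\sigma$ multiplies volume by a constant, so does $\Phi_\sigma$.
\end{enumerate}}

\head{Proof.} Each $\tau>\sigma$ gives a cell of $L_\sigma$ with linear span $W_{\sigma\tau}$ and link $L_\tau$. So $h_\tau$ defines a normal chart $\Psi_\tau$ of $L_\sigma$. For $y=p+ru\in\St(\tau)$ write $u=b+su'$, with $b\in W_{\sigma\tau}$ and $u'\in L_\tau$. Then $p_\tau(y)=p+rb$ and $r_\tau(y)=rs$, so
$$\Phi_\tau(y)=p+rb+rs\,h_\tau^{-1}(u')=p+r\,\Psi_\tau(u).$$
Thus in polar coordinates $\Phi_\tau=1\times\Psi_\tau$, while $\Phi_\sigma=1\times h_\sigma^{-1}$. This gives (i). In $K$ and in $\X^n$ alike, the metric in polar coordinates is $g_{P_\sigma}+r^2g'$, where $g'$ is the metric of the link or of the unit sphere. This gives (ii) and proves the lemma.

\medskip
A smooth structure on $K$ is {\it controlled along $\sigma$} if
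\begin{itemize}
\item the inclusion of $\ds$ is a smooth embedding,
\item $\pi_\sigma$ and $r_\sigma^2$ are smooth on a neighborhood of $\ds$, and
\item the Hessian of $r_\sigma^2$ has rank $n-\dim\sigma$ at each point of $\ds$.
\end{itemize}
It is {\it controlled} if this holds for all $\sigma$. Normal smooth structures are controlled.

We say that a construction gives {\it small} isotopies if it can achieve $d(g_t(y),y)<\epsilon(y)$ for any $\epsilon$ as in the Main Theorem. Replacing $\epsilon(y)$ by $\inf_z(\epsilon(z)+d(y,z))$, we may assume $\epsilon$ is 1-Lipschitz. It follows that inverses and finite compositions of small isotopies are small.

\head{Proposition 1.2.} {\it Let $f$ and $G$ be as in the Main Theorem, and let $\cS$ be the smooth structure on $K$ pulled back from $M$. A small equivariant isotopy that preserves every cell carries $\cS$ to a controlled structure.}

\head{Proposition 1.3.} {\it Every $G$-invariant controlled structure is carried by a small equivariant isotopy to the structure of a normal atlas satisfying (1), (2) and (3).}

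\head{Proof of Main Theorem assuming Propositions 1.2 and 1.3.} Compose the two isotopies and let $g_t$ be the inverse of the composition. This proves the Main Theorem.

\medskip
Both propositions are proved by changing the structure in tubes, which we now describe. Let $\tau$ be a $j$-cell. Its stabilizer acts on $\St(\tau)$ through a finite group $G_\tau$. This group fixes the center $b_\tau$, the normalized sum of the vertices. Near $\dt$ we use the coordinates $(x,r,u)$, where $x=\pi_\tau(y)$. Put $w(x)=\min(1,d(x,\partial\tau))$, with distance measured in $\tau$, and $w=1$ if $j=0$.

A {\it tube} is a set $T=\{x\in\dt,\ r\le\eta(x)\}$, where $\eta$ is smooth, positive and $G_\tau$-invariant. Every neighborhood of $\dt$ contains a tube. We always take $\eta\le\delta w$ for a small constant $\delta$, and we take $T$ inside the open star of $b_\tau$ in the barycentric subdivision. Then $T$ has closure $T\cup\partial\tau$, and the tubes of the $j$-cells are disjoint and form a locally finite family.

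Consider a $G_\tau$-equivariant isotopy of $T$ that is fixed where $r\ge\eta(x)/2$ and moves points at most a constant times $\delta w(x)$. It extends by the identity to $K$. If we construct one for a single $\tau$ in each orbit of $j$-cells and translate by $G$, we get an equivariant isotopy of $K$. It is small, since $\delta$ can be chosen separately for each orbit. So we may work with one cell at a time.

\head{Proof of Proposition 1.2.}

We first combine $\pi_\sigma$ and $r_\sigma^2$ into one map, in such a way that the relations between different cells become affine. Define $\lambda_\sigma:\St(\sigma)\to A_\sigma$ and a function $R$ on $A_\sigma$ as follows.
\begin{itemize}
\item If $\kappa=\pm1$, let $A_\sigma=V_\sigma$, $\lambda_\sigma=p_\sigma$ and $R=\kappa(1-Q)$.
\item If $\kappa=0$, identify the affine hull of $\sigma$ isometrically with $\R^i$. Let $A_\sigma=\R^i\times\R$, $\lambda_\sigma=(p_\sigma,|p_\sigma|^2+r_\sigma^2)$ and $R(x,q)=q-|x|^2$. Another identification changes $\lambda_\sigma$ by an affine isomorphism preserving $R$.
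\end{itemize}
Near $\ds$ we have $\lambda_\sigma=\Lambda(\pi_\sigma,r_\sigma^2)$, where $\Lambda(x,s)$ is $\sqrt{1-\kappa s}\;x$ or $(x,|x|^2+s)$ respectively. The map $\Lambda$ is a diffeomorphism of $\ds\times(-1,1)$ onto an open subset of $A_\sigma$. Its inverse has the form $(\Pi,R)$. The group $G_\sigma$ acts affinely on $A_\sigma$. We need three facts.
\begin{enumerate}
\item[(F1)] For $\sigma<\tau$ there is an affine map $\ell_{\sigma\tau}:A_\tau\to A_\sigma$ with $\lambda_\sigma=\ell_{\sigma\tau}\lambda_\tau$ on $\St(\tau)$, and $\ell_{\sigma'\sigma}\ell_{\sigma\tau}=\ell_{\sigma'\tau}$.
\item[(F2)] For $\sigma<\tau$, the restriction $\lambda_\sigma|_{\dt}$ is a submersion.
\item[(F3)] For $c\ge0$, the set $\{R\ge c\}$ (its upper component if $\kappa=-1$) is convex.
\end{enumerate}
In (F1), $\ell_{\sigma\tau}$ is orthogonal projection if $\kappa=\pm1$. If $\kappa=0$, put the origin in $\sigma$, project $x$ orthogonally and keep $q$. For (F2), note that $(p_\sigma,r_\sigma):\dt\to P_\sigma$ is a submersion, and $\lambda_\sigma$ is its composition with an open embedding $P_\sigma\to A_\sigma$. The sets in (F3) are balls, solid hyperboloids or solid paraboloids.

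Now consider the following statement about an invariant smooth structure $\cS_j$ on $K$.
\begin{enumerate}
\item[{\bf C($j$)}] {\it $\cS_j$ is controlled along all cells of dimension less than $j$, and for every cell $\rho$ the inclusion $\rho-K_{j-1}\to(K,\cS_j)$ is a smooth immersion.}
\end{enumerate}
The structure $\cS_0=\cS$ satisfies {\bf C}(0), and {\bf C}($n$) implies that $\cS_n$ is controlled. Assume {\bf C}($j$), with $j<n$, and fix a $j$-cell $\tau$.

For $\sigma<\tau$ let $O_\sigma$ be the largest open subset of $\St(\sigma)$ on which $\lambda_\sigma$ is $\cS_j$-smooth. It contains $\ds$. With distances measured in $\tau$, put
$$C_\sigma=\{x\in\dt\ :\ 2\,d(x,\sigma)\le d(x,\tau-O_\sigma)\}.$$
This set is closed in $\dt$, lies in $O_\sigma$, and contains the intersection of $\dt$ with a neighborhood of $\ds$. If neither of $\sigma,\sigma'$ is a face of the other, then $\sigma'\subset\tau-O_\sigma$ and $\sigma\subset\tau-O_{\sigma'}$, so $C_\sigma\cap C_{\sigma'}=\emptyset$. The group $G_\tau$ permutes these sets.

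\head{Lemma 1.4.} {\it There is an $\cS_j$-smooth $G_\tau$-equivariant map $\lambda'$ from a neighborhood of $\dt$ to $A_\tau$ such that
\begin{enumerate}
\item[(i)] $\lambda'=\lambda_\tau$ on $\dt$;
\item[(ii)] each point of $\dt$ has a neighborhood on which $R\lambda'\ge c\,r_\tau^2$ for some $c>0$;
\item[(iii)] $\ell_{\sigma\tau}\lambda'(y)=\lambda_\sigma(y)$ whenever $\sigma<\tau$ and $\pi_\tau(y)\in C_\sigma$.
\end{enumerate}}

\head{Proof.} Conditions (i) and (iii) are preserved by pointwise convex combinations. So is (ii), by (F3). Using a partition of unity and then averaging over $G_\tau$, it is enough to find $\lambda'$ near a given $x_0\in\dt$.

By {\bf C}($j$), $\dt$ is a submanifold. Choose $\cS_j$-coordinates $(x',z)\in\dt\times\R^{n-j}$ near $x_0$, with $\dt=\{z=0\}$ and $x'$ the identity on $\dt$. Each of the finitely many cells containing $\tau$ is immersed near $x_0$, so $|z|\ge c'r_\tau$ near $x_0$ for some $c'>0$. Shrink the neighborhood so that its image under $\pi_\tau$ misses every $C_\sigma$ not containing $x_0$. If $x_0$ lies in no $C_\sigma$, take $\lambda'=\Lambda(x',|z|^2)$.

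Otherwise the faces $\sigma$ with $x_0\in C_\sigma$ form a chain. Let $\sigma$ be the largest. Then $\lambda_\sigma$ is $\cS_j$-smooth near $x_0$. By (F2) we can complete $\lambda_\sigma|_{\dt}$ to local coordinates $(\lambda_\sigma,\beta)$ on $\dt$. By the implicit function theorem, the equations
$$\ell_{\sigma\tau}\Lambda\big(\zeta,|z(y)|^2\big)=\lambda_\sigma(y),\qquad\beta(\zeta)=\beta(x'(y))$$
have a unique solution $\zeta(y)\in\dt$ near $x_0$, for $y$ near $x_0$, and it is smooth in $y$. By uniqueness $\zeta(y)=y$ on $\dt$. Put $\lambda'=\Lambda(\zeta,|z|^2)$. Then (i) and (ii) hold. Condition (iii) holds for $\sigma$ by construction, and for the rest of the chain by (F1). This proves the lemma.

\medskip
We next realize $\lambda'$ by an isotopy. Let $Z=\dt\times[0,\infty)\times L_\tau$, with coordinates $(x,r,u)$, and let $Z_0=\{r=0\}$. Call a map on an open subset of $Z$ {\it smooth} if it is smooth when $u$ is restricted to any closed cell of $L_\tau$. By {\bf C}($j$), $\lambda'$ is smooth in this sense near $Z_0$. Hence so is
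$$\lambda^t=(1-t)\lambda_\tau+t\lambda',\qquad0\le t\le1.$$
The $\cS_j$-smooth function $R\lambda'$ has a minimum along $\dt$. So on $Z_0$ we have $R\lambda^t=0$ and, by (i) and the chain rule,
$$\partial_r(R\lambda^t)=(1-t)\,\partial_r(r^2)+t\,\partial_r(R\lambda')=0.$$
Therefore $R\lambda^t=r^2a_t$ with $a_t$ smooth. By (ii) and (F3), $a_t>0$ on $Z_0$. Near $Z_0$ we can now define smooth maps
$$k_t(x,r,u)=\big(\Pi\lambda^t,\ r\sqrt{a_t},\ u\big).$$
They fix $Z_0$, the map $k_0$ is the identity, and $\lambda_\tau k_t=\lambda^t$. Along $Z_0$ the derivative of $k_t$ in $(x,r)$ is block triangular, with diagonal blocks $1$ and $\sqrt{a_t}$. So $(t,z)\mapsto(t,k_t(z))$ is a homeomorphism between neighborhoods of $[0,1]\times Z_0$, with smooth inverse. The time dependent vector field $\xi_t=(\partial_tk_t)\circ k_t^{-1}$ is smooth near $Z_0$, is $G_\tau$-invariant, vanishes on $Z_0$ and has no $u$ component.

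Choose the tube $T$ so thin that on it $\xi_t$ is defined, $|\xi_t|\le\delta w(x)$, and $k_t^{-1}$ moves points at most $\delta w(x)$. Lengths here refer to the product metric of $\dt\times[0,\infty)$. Fix a smooth function $\chi:[0,\infty)\to[0,1]$ equal to 1 near 0 and to 0 on $[\frac12,\infty)$. Let $g_t$ be the flow of $\chi(r/\eta(x))\,\xi_t$.

Since $w$ is 1-Lipschitz, it changes along a trajectory by a factor of at most $\exp\delta$. So trajectories stay in compact sets, the flow exists for $0\le t\le1$, and it moves points at most $2\delta w(x)$. Thus $g_t$ defines a small isotopy of $K$. It fixes $K_j$. As it preserves $u$, it preserves each cell $\rho$ and restricts to a diffeomorphism of $\rho-K_j$. Near $Z_0$ it agrees with $k_t$. Hence
\begin{equation}\lambda_\tau\circ g_1=\lambda'\quad\text{near }\dt.\tag{1.5}\end{equation}
We claim that also
\begin{equation}\lambda_\sigma\circ g_t=\lambda_\sigma\quad\text{near }\ds,\ \text{ if }\dim\sigma<j.\tag{1.6}\end{equation}
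If $\sigma$ is not a face of $\tau$, then $\ds$ misses the closure of $T$ and this is clear. Let $\sigma<\tau$ and $y_0\in\ds$. If $y\in T$ is close to $y_0$, then $w$ is small at its foot. So the foot of $y'=k_t^{-1}(y)$ is close to $y_0$, and lies in $C_\sigma$. By (F1) and (iii), the value $\lambda_\sigma k_s(y')=\ell_{\sigma\tau}\lambda^s(y')$ does not depend on $s$. Hence $\xi_t\lambda_\sigma=0$ at $y$. Trajectories that start close enough to $y_0$ stay close to it, and (1.6) follows.

Do this for all $j$-cells and let $\cS_{j+1}=(g_1)_*\cS_j$. By (1.5), (i) and (ii), this structure is controlled along the $j$-cells. By (1.6) it is still controlled along the lower cells. The immersion condition holds because $g_1$ is a diffeomorphism of each $\rho-K_j$. So {\bf C}($j+1$) holds. This proves Proposition 1.2.

\head{Proof of Proposition 1.3.}

We need equivariant forms of two classical results, the Morse--Bott lemma and Moser's theorem \cite{Mo}. Let $\tau$ be a $j$-cell and $k=n-j\ge1$.

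\head{Lemma 1.7.} {\it Suppose an invariant smooth structure is controlled along $\tau$. Then there are an orthogonal action of $G_\tau$ on $\R^k$ and an equivariant diffeomorphism $(\pi_\tau,\phi)$, from a neighborhood of $\dt$ to a neighborhood of $\dt\times\{0\}$ in $\dt\times\R^k$, with $|\phi|=r_\tau$.}

\head{Proof.} The retraction $\pi_\tau$ is a submersion near $\dt$. Half the Hessian of $r_\tau^2$ is an invariant metric on the bundle $E=\ker d\pi_\tau|_{\dt}$. Choose an invariant metric connection on $E$. Parallel transport along geodesics from $b_\tau$ identifies $E$ equivariantly and isometrically with $\dt\times\R^k$. Next choose an invariant smooth family of connections on the fibers of $\pi_\tau$. Their exponential maps give equivariant coordinates $(x,z)\in\dt\times\R^k$ with $x=\pi_\tau$. By Taylor's formula,
$$r_\tau^2=\langle H(x,z)z,z\rangle,\qquad H(x,z)=\int_0^1(1-t)\,D_z^2(r_\tau^2)(x,tz)\,dt,$$
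and $H(x,0)=1$. Take $\phi=H^{1/2}z$. This proves the lemma.

\head{Lemma 1.8.} {\it Let a finite group act orthogonally on $\bS^{k-1}$, and analytically on an analytic manifold $L$, preserving a positive analytic density. Every equivariant diffeomorphism $L\to\bS^{k-1}$ is joined, by a smooth path of equivariant diffeomorphisms, to an analytic one that multiplies volume by a constant, provided $k\geq2$.}

\head{Proof.} Since $L$ embeds analytically in Euclidean space \cite{Gr}, we can approximate the given map in the $C^1$ sense by an analytic map to $\R^k$. Average over the group and project radially to $\bS^{k-1}$. The result $\psi_0$ is an equivariant analytic diffeomorphism. The radial projection of the straight line homotopy joins it to the given map.

Write the image of the density under $\psi_0$ as $m\cdot\mathrm{vol}$. Let $\bar m$ be the mean of $m$ and put $m_t=(1-t)m+t\bar m$. The solution $v$ of $\Delta v=m-\bar m$ with mean zero is invariant, and it is analytic by elliptic regularity. The field $\nabla v/m_t$ therefore has an equivariant analytic flow $F_t$. Since $\partial_tm_t+\mathrm{div}(\nabla v)=0$, the map $F_t$ carries $m\cdot\mathrm{vol}$ to $m_t\cdot\mathrm{vol}$. Continue the path by $F_t\psi_0$. This proves the lemma.

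\medskip
We now use downward induction on the following statement about an invariant controlled structure $\cT_j$.
\begin{enumerate}
\item[{\bf N($j$)}] {\it There are link smoothings for the cells of dimension greater than $j$ that satisfy (1), (2) and (3), and whose charts are smooth charts of $\cT_j$ on $K-K_j$.}
\end{enumerate}
The given structure satisfies {\bf N}($n-1$), and we want {\bf N}($-1$). Assume {\bf N}($j$) and fix a $j$-cell $\tau$.

By Lemma 1.1, $L_\tau$ is an analytic $G_\tau$-manifold with analytic volume, and $(x,r,u)$ are $\cT_j$-smooth product coordinates off $\dt$. Take a tube $T$ that Lemma 1.7 identifies with $\{|z|\le\eta(x)\}$, and put $s=r/\eta(x)$. Then
$$\phi(x,r,u)=r\,\phi_{x,s}(u),$$
where $\phi_{x,s}:L_\tau\to\bS^{k-1}$ is a smooth family of diffeomorphisms, parametrized by $\dt\times(0,1)$. It is equivariant, in the sense that $\phi_{\gamma x,s}(\gamma u)=\gamma\phi_{x,s}(u)$.

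Contract the parameter space along geodesics to the fixed point $(b_\tau,\frac12)$, and then apply Lemma 1.8 to $\phi_{b_\tau,1/2}$. (For $k=1$ the link is two points and that lemma is not needed.) We obtain a smooth homotopy of equivariant families $\phi^t_{x,s}$ with $\phi^0_{x,s}=\phi_{x,s}$ and $\phi^1_{x,s}=\psi$. Here $\psi$ is a single equivariant analytic diffeomorphism that multiplies volume by a constant. Set $h_\tau=\psi^{-1}$ and, with $\chi$ as before,
\begin{equation}g_t(x,r,u)=\Big(x,\ r,\ \phi_{x,s}^{-1}\circ\phi_{x,s}^{\,t\chi(s)}(u)\Big).\tag{1.9}\end{equation}
This map preserves $x$ and $r$, so it extends continuously by the identity over $\dt$. It defines a small isotopy of $K$ that fixes $K_j$ and consists of $\cT_j$-diffeomorphisms on $K-K_j$. Do this for each orbit of $j$-cells. For each other cell in the orbit of $\tau$, choose $\gamma$ carrying $\tau$ to it and put $h_{\gamma\tau}=\gamma h_\tau$. Let $\cT_{j-1}=g_1^*\cT_j$.

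The structures $\cT_{j-1}$ and $\cT_j$ agree on $K-K_j$. Near $\dt$ we have
$$(\pi_\tau,\phi)\circ g_1=\big(x,\ r\,h_\tau^{-1}(u)\big),$$
so $\Phi_\tau$ is a smooth chart of $\cT_{j-1}$ near $\dt$. On $\St(\tau)-\dt$ it is a chart of the analytic structure of $K-K_j$, by Lemma 1.1. All overlaps of $\Phi_\tau$ with the other charts constructed so far lie in that set. So (1) holds for the cells of dimension at least $j$. Item (2) holds because $\psi$ is equivariant, and (3) holds by Lemma 1.1.

It remains to see that $\cT_{j-1}$ is controlled along a cell $\sigma$ with $\dim\sigma<j$. If $\sigma<\tau$, the map (1.9) preserves $\lambda_\tau$, hence $\lambda_\sigma$ by (F1). Otherwise it is the identity near $\ds$. In both cases control is preserved. So {\bf N}($j-1$) holds. This proves Proposition 1.3.

\head{Proof of the Addendum.} The isotopy of Proposition 1.2 preserves $J$, so $J$ is a submanifold for the controlled structure. In Proposition 1.3, the tubes of cells outside $J$ miss $J$. For $\tau\in J$ we adjust Lemma 1.7. Choose the connection on $E$ to preserve $E\cap TJ$, and the connections on the fibers to make their intersections with $J$ totally geodesic. Both conditions can be met locally and are preserved by convex combinations. In the coordinates $(x,z)$, $J$ is then $\dt\times\R^a$ for an invariant subspace $\R^a\subset\R^k$.

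Replace $H^{1/2}$ by the unique $B$ with $B^{T}B=H$ that preserves $\R^a$ and has symmetric positive definite diagonal blocks for the splitting $\R^a\oplus(\R^a)^\perp$. It depends smoothly and equivariantly on $H$. Now every $\phi_{x,s}$ maps the link of $\tau$ in $J$ onto $\bS^{a-1}$. Omit Lemma 1.8 and take $\psi=\phi_{b_\tau,1/2}$. Then (1.9) preserves $J$, and the induction runs as before with smooth charts. This proves the Addendum.

\section*{Section 2. Manifolds with point singularities.}

Let $Y$ be a space with a point $q$ such that $Y-\{q\}$ is a smooth manifold. Suppose $q$ has a neighborhood that is the cone on a closed smooth manifold $N$, with $N\times(0,1]$ smoothly embedded. Write $\theta$ for the cone parameter. Let $f:K\to Y$ be a homeomorphism that sends a vertex $o$ to $q$ and is a smooth embedding on every $\sigma-\{o\}$.

By Lemma 1.1, a normal smooth structure on $K-\{o\}$ makes $L_o$ a smooth manifold. As in \cite{O1}, the structure is {\it correct} if this manifold is diffeomorphic to $N$. Theorem 4.1 of \cite{O1} gives a correct structure when $L_o$ is $PL$ homeomorphic to $N$ and either $\dim N\le4$ or the Whitehead group of $N$ vanishes. We replace these assumptions by a regularity condition at $o$, which is not assumed in \cite{O1}.

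Say that $f$ is {\it tame} if, in polar coordinates on each cell containing $o$, we have $\theta\circ f=r\,a(r,u)$ near $o$, with $a$ smooth and positive up to $r=0$. For example, $f$ is tame if near $o$ it is the cone on a smooth cellulation of $N$.

\head{Theorem 2.1.} {\it Let $f$ be tame, with $N$ any closed smooth manifold. Then $K-\{o\}$ has a correct analytic normal structure, and $f$ is isotopic, relative to $o$, to a homeomorphism that restricts to a diffeomorphism $K-\{o\}\to Y-\{q\}$.}

\head{Proof.} Run the proof of Proposition 1.2 on $K-\{o\}$. At the vertex $o$, use $\lambda'=\Lambda(o,(\theta f)^2)$ in place of Lemma 1.4. By tameness it is smooth on $Z$ near $Z_0$, and $R\lambda'=r^2a^2$. This is all that the construction of $g_t$ requires. By (1.5), $r_o\circ g_1=\theta\circ f$ near $o$. So $\lambda_o$ is now smooth on a punctured neighborhood of $o$. The later steps use it only away from $o$, and they go through once we adjoin $o$ to $O_o$. Then run the proof of Proposition 1.3 for all cells other than $o$.

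By (1.6) and (1.9), all these later isotopies preserve $r_o$ near $o$. We end with an analytic normal structure and a homeomorphism $F:K\to Y$, isotopic to $f$, that is a diffeomorphism off $o$ and satisfies $\theta\circ F=r_o$ near $o$. For small $c$, $F$ maps the small sphere $\{r_o=c\}$ diffeomorphically onto $N\times\{c\}$. By Lemma 1.1 this sphere is diffeomorphic to $L_o$. This proves the theorem.

\section*{Appendix. Proof of Theorem A.}

The $PL$ structure of $K$ is that of its barycentric subdivision. For $\kappa\ne0$ we parametrize each simplex by radial projection from the linear simplex with the same vertices, which is an analytic embedding. A {\it $PD$ embedding} is an embedding that is a smooth immersion on each simplex of some subdivision. If $K$ is a $PL$ manifold, all $L_\sigma$ are $PL$ spheres.

\head{A.1. Quoted results.}
\begin{enumerate}
\item[(Q1)] A compact subanalytic subset of a compact polyhedron is carried to a subpolyhedron by a subanalytic isotopy. A subanalytic homeomorphism between compact polyhedra is isotopic through homeomorphisms to a $PL$ one. (See \cite{SY}, and \cite{Sh}, Theorem 2.2 and its Complement, applied to a constant function.)
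\item[(Q2)] If a $PL$ manifold has the homotopy type of a complex of dimension at most 6, any two Whitehead compatible structures on it are isotopic. (Concordance classes correspond to homotopy classes of maps to $PL/O$, and concordance implies isotopy \cite{HM}. The space $PL/O$ is 6-connected \cite{Ce}, \cite{KM}.)
\item[(Q3)] Let $U$ be a topological manifold without boundary of dimension at least 5. Smooth structures on $U$ that are concordant relative to a neighborhood of a closed set are isotopic relative to that set, by an isotopy smaller than any given positive continuous function (\cite{KS}, I.4.1). Restriction to an open subset whose inclusion is a homotopy equivalence is a bijection on concordance classes (\cite{KS}, IV.10.1).
\item[(Q4)] With $U$ as in (Q3), suppose a smooth structure on $\R^j\times U$ is a product over an open set $U_0\subset U$. Then it is concordant to a product, relative to $\R^j\times U_0$ (\cite{KS}, I.5.1).
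\end{enumerate}

\head{Lemma A.2.} {\it Let $K$ be finite and let $U=K-K_j$, $j\ge-1$, carry an analytic normal atlas. The inclusion of a compact subpolyhedron $P\subset U$ is isotopic through embeddings to a $PD$ embedding into the smooth manifold $U$.}

\head{Proof.} We show by downward induction that each $h_\sigma$ has subanalytic graph. If this holds for all $\tau>\sigma$, the charts $\Psi_\tau$ of $L_\sigma$ are locally subanalytic, because the cone on a compact subanalytic set is subanalytic. By Lemma 1.1, $h_\sigma$ is analytic in these charts, so its graph is subanalytic. It follows that all the charts $\Phi_\sigma$ are locally subanalytic.

The analytic manifold $U$ has a smooth triangulation $\alpha:K'\to U$ that is analytic on closed simplices. To get one, embed $U$ analytically in Euclidean space \cite{Gr}, take a close secant approximation of a smooth triangulation, and compose with the analytic tubular retraction (\cite{Mu}, \S\S8--10). Then $\alpha^{-1}|_P$ is a subanalytic embedding into a finite subcomplex of $K'$. By the two statements in (Q1), it is isotopic through embeddings to a $PL$ embedding. Composing with $\alpha$ proves the lemma.

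\head{A.3. Proof of Theorem A.} Normal structures are controlled, so Proposition 1.3 gives (a)$\Rightarrow$(b). Lemma A.2 with $P=K$ gives (b)$\Rightarrow$(c), since the embeddings are homeomorphisms by invariance of domain. For (c)$\Rightarrow$(a) we may assume $\cS$ is Whitehead compatible. Then $K$ is a $PL$ manifold.

Let $U=K-K_{n-7}$. We build an analytic normal atlas on $U$ by downward induction. Let $\dim\sigma\ge n-6$ and suppose the cells of higher dimension have been treated. By Lemma 1.1, the $PL$ sphere $L_\sigma$ has an analytic normal atlas. Its dimension is at most 5, so by Lemma A.2 and (Q2) it is diffeomorphic to the standard sphere. Approximate a diffeomorphism by an analytic one, and take this as $h_\sigma$. By Lemma 1.1 the induction continues. Call the resulting structure $\cS'$.

If $n\le6$, then $U=K$, and $\cS'$ is isotopic to $\cS$ by Lemma A.2 and (Q2). So assume $n\ge7$.

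The set $U$ deformation retracts to the dual 6-skeleton of $K$. Let $P\subset U$ be a regular neighborhood of that skeleton. Pulling $\cS'$ back along the isotopy of Lemma A.2 shows that, on the interior of $P$, it is concordant to a Whitehead compatible structure. By (Q2) it is concordant to $\cS$ there. By (Q3), $\cS'$ and $\cS|_U$ are isotopic, by an isotopy that moves each point less than half its distance to $K-U$. This isotopy extends by the identity to $K$. So we may assume that $\cS$ is normal on $K-K_j$ for $j=n-7$.

We finish by lowering $j$, following \cite{O1}. Let $\tau$ be a $j$-cell, so that $k=n-j\ge7$. Using $s=r/\eta(x)$, identify the interior of a tube with $\dt\times B$, where $B=\{s<1\}$ is the open cone on $L_\tau$. The space $B$ is homeomorphic to $\R^k$. By Lemma 1.1, $\cS$ is the product structure of $\dt\times(0,1)\times L_\tau$ where $s>0$.

By (Q4) and (Q3), an isotopy fixed on $\{s\ge\frac12\}$ makes $\cS$ the product of $\dt$ with a smooth structure on $B$ that is unchanged on $\{s\ge\frac12\}$. We take this isotopy small enough to extend by the identity to $K$. Now $D=\{s\le\frac34\}\subset B$ is a smooth manifold homeomorphic to a $k$-disc. By the $h$-cobordism theorem (\cite{Mi}, \S9) it is diffeomorphic to a disc. By uniqueness of collars we can choose a diffeomorphism $F$, from the Euclidean disc of radius $\frac34$ to $D$, that agrees near the boundary with the cone ${\rm C}h$ on a diffeomorphism $h:\bS^{k-1}\to L_\tau$.

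The homeomorphism $F\circ({\rm C}h)^{-1}$ of $D$ is the identity near $\partial D$. By Alexander's trick it is isotopic to the identity relative to a neighborhood of $\partial D$. The product of this isotopy with the identity of $\dt$ extends to $K$, because $\eta(x)\to0$ as $x\to\partial\tau$. Pull the structure back by the end of this isotopy. On the interior of the tube we obtain the structure given by the normal chart with $h_\tau=h$. By Lemma 1.1, off $\dt$ this is the normal structure we started with.

Doing this for all $j$-cells makes $\cS$ normal on $K-K_{j-1}$. After the step $j=0$ it is normal on $K$. This proves Theorem A.

\begin{thebibliography}{BRR}
\bibitem[BH]{BH} M. Bridson and A. Haefliger, {\it Metric spaces of non-positive curvature}, Springer, 1999.
\bibitem[BRR]{BRR} M. Bustamante, E. Reyes and S. Riolo, {\it Stably tangential strict hyperbolization}, arXiv:2604.05956.
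\bibitem[Ce]{Ce} J. Cerf, {\it Sur les diff\'eomorphismes de la sph\`ere de dimension trois $(\Gamma_4=0)$}, Lecture Notes in Math. 53, 1968.
\bibitem[Gr]{Gr} H. Grauert, {\it On Levi's problem and the imbedding of real-analytic manifolds}, Ann. of Math. 68 (1958).
\bibitem[HM]{HM} M. Hirsch and B. Mazur, {\it Smoothings of piecewise linear manifolds}, Ann. of Math. Studies 80, 1974.
\bibitem[Il]{Il} S. Illman, {\it Smooth equivariant triangulations of $G$-manifolds for $G$ a finite group}, Math. Ann. 233 (1978).
\bibitem[KM]{KM} M. Kervaire and J. Milnor, {\it Groups of homotopy spheres I}, Ann. of Math. 77 (1963).
\bibitem[KS]{KS} R. Kirby and L. Siebenmann, {\it Foundational essays on topological manifolds, smoothings, and triangulations}, Ann. of Math. Studies 88, 1977.
\bibitem[La]{La} C. Lange, {\it Equivariant smoothing of piecewise linear manifolds}, arXiv:1507.02395.
\bibitem[Ma]{Ma} J. Mather, {\it Notes on topological stability}, Bull. Amer. Math. Soc. 49 (2012).
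\bibitem[Mi]{Mi} J. Milnor, {\it Lectures on the $h$-cobordism theorem}, Princeton, 1965.
\bibitem[Mo]{Mo} J. Moser, {\it On the volume elements on a manifold}, Trans. Amer. Math. Soc. 120 (1965).
\bibitem[Mu]{Mu} J. Munkres, {\it Elementary differential topology}, Ann. of Math. Studies 54, 1966.
\bibitem[NV]{NV} G. Nocera and M. Volpe, {\it Whitney stratifications are conically smooth}, arXiv:2105.09243.
\bibitem[O1]{O1} P. Ontaneda, {\it Normal smoothings for smooth cube manifolds}, arXiv:1406.1735.
\bibitem[O2]{O2} P. Ontaneda, {\it Normal smoothings for Charney--Davis strict hyperbolizations}, arXiv:1406.1737.
\bibitem[O3]{O3} P. Ontaneda, {\it Riemannian hyperbolization}, Publ. Math. IH\'ES 131 (2020).
\bibitem[Sh]{Sh} M. Shiota, {\it PL and differential topology in o-minimal structure}, arXiv:1002.1508. See also {\it O-minimal Hauptvermutung for polyhedra I}, Invent. Math. 196 (2014), 163--232.
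\bibitem[SY]{SY} M. Shiota and M. Yokoi, {\it Triangulations of subanalytic sets and locally subanalytic manifolds}, Trans. Amer. Math. Soc. 286 (1984), 727--750.
\bibitem[Z]{Z} Y. Zimhony, {\it Commutative control data for smoothly locally trivial stratified spaces}, arXiv:2310.19371.
\end{thebibliography}

\end{document}
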